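\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hyp}{\mathbb H\mathbf H}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\title[An amalgam over the quaternion group]{Linearity and indiscreteness of an amalgam over the quaternion group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

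\begin{abstract}
We give a short proof of a theorem of Tholozan and Tsouvalas: for $k\geq 4$, some word hyperbolic subgroup of $\Sp(k,1)$ cannot be embedded discretely in a semisimple Lie group of real rank $1$. The group we use is an amalgam of two explicit lattices along the quaternion group of order $8$. The obstruction is an eigenvalue of a single element of order $4$.
\end{abstract}

\frenchspacing
\maketitle

\section{Introduction}

The word hyperbolic groups of Gromov \cite{Gromov} are modelled on uniform lattices and convex cocompact subgroups of rank $1$ Lie groups. Some of them are very far from these models, to the point of not being linear (see \cite{CST} and the references there). This leads to the following question.

\begin{question}
Is every linear hyperbolic group isomorphic to a discrete subgroup of a Lie group of rank $1$?
\end{question}

Tholozan and Tsouvalas showed that the answer is negative, even for groups that embed abstractly in rank $1$. The purpose of this note is to give a simpler proof of their theorem.

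\begin{theorem}[Tholozan--Tsouvalas {\cite[Thm.~1.1]{TT}}]\label{t:main}
For every $k\geq 4$, there is a word hyperbolic subgroup of $\Sp(k,1)$ which is not isomorphic to a discrete subgroup of any semisimple Lie group of real rank $1$.
\end{theorem}

As usual, semisimple Lie groups have finite center and finitely many components. Compact factors are allowed. Symmetric spaces are always of non-compact type.

\subsection{An amalgamated product over a finite group}\label{ss:example}

Let $\mathcal O\subset\HH$ be the ring of quaternions whose coordinates in the basis $1,\qi,\qj,\qk$ belong to $\Z[\sqrt2]$. Set
\[
J_1=\diag(-\sqrt2,1,1,1),\qquad J_2=\diag(1,-\sqrt2,1,1),
\]
\[
\Gamma_r=\big\{g\in\GL(4,\mathcal O): g^*J_rg=J_r\big\}\qquad(r=1,2).
\]
These are two copies of a standard uniform lattice of $\Sp(3,1)$. They both contain the finite group
\[
A=\big\{\diag(q,1,1,1): q=\pm1,\pm\qi,\pm\qj,\pm\qk\big\},
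\]
and we form the amalgamated product
\[
\Lambda=\Gamma_1\ast_A\Gamma_2 .
\]
Since $A$ is finite, $\Lambda$ is word hyperbolic.

\subsection{Linearity and indiscreteness}

Theorem \ref{t:main} follows at once from the next two statements.

\begin{theorem}\label{t:linear}
The group $\Lambda$ embeds in $\Sp(4,1)$.
\end{theorem}

\begin{theorem}\label{t:fixed}
Whenever $\Lambda$ acts by isometries on a symmetric space of rank $1$, at least one of the subgroups $\Gamma_1$, $\Gamma_2$ fixes a point.
\end{theorem}

The group used in \cite{TT} is the double of a quaternionic lattice along an infinite cyclic subgroup. Its hyperbolicity comes from the Bestvina--Feighn combination theorem \cite{BF}, and its linearity from a theorem on Anosov groups. Discreteness is ruled out by comparing two orbits near the intersection of two invariant subspaces, with a separate argument for $\mathrm F_4^{(-20)}$ based on cohomological dimension and Mostow rigidity. None of these steps occurs in the proof given here. We do keep Corlette's superrigidity theorem and the classification of totally geodesic subspaces. With these two results, Theorem \ref{t:fixed} reduces to computing one Hermitian product.

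Douba and Tsouvalas \cite{DT1} later deduced from the same two results that a free product of two uniform lattices of $\mathrm F_4^{(-20)}$ is never discrete in rank $1$. This answers the question above, but their paper does not address embeddings in $\Sp(k,1)$. Further examples, which are doubles along infinite subgroups, appear in \cite{DeT,DT2}.

Unlike the torsion-free doubles of \cite{TT}, the group $\Lambda$ has a finite index subgroup which is convex cocompact in rank $1$ (Remark \ref{r:virtual}). It therefore also shows that the existence of a proper action on a rank $1$ symmetric space does not pass to finite extensions. For the reader who wants an obstruction that survives in finite index, we recover the doubles in \S\ref{ss:doubles}, which is not needed for Theorem \ref{t:main}.

\subsection{Strategy of the proofs}

The element $a=\diag(\qi,1,1,1)$ of $A$ has a negative eigenvector with eigenvalue $\qi$ for the form $J_1$, and one with eigenvalue $1$ for the form $J_2$. By superrigidity, an action of $\Gamma_r$ without fixed point remembers this eigenvalue up to sign, so the two factors make incompatible demands on $a$. Gluing superrigid lattices along elements with different invariants is an idea of Canary--Stover--Tsouvalas \cite{CST}, also used in \cite[Thm.~1.3]{TT}. Their invariant is the translation length, and a mismatch destroys linearity.

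The point of using $a$ instead is that the mismatch disappears under $\sqrt2\mapsto-\sqrt2$, which makes both forms positive definite. The two lattices then sit in the compact subgroup $\Sp(4)$ of $\Sp(4,1)$, and we conjugate one of them by a generic translation commuting with $A$. This last step is the method of Shalen \cite{Shalen}, as in \cite{TT}. Lemma \ref{l:amalgam} is a quaternionic variant of criteria of Douba--Tsouvalas \cite[Thm.~2.1]{DT2}, \cite{DT3}, and precompact Galois conjugates are already used in \cite{DT2} to prove that certain doubles are linear.

Section \ref{s:background} collects standard material. Theorem \ref{t:linear} is proved in Section \ref{s:linear}. Section \ref{s:superrigidity} states the two rigidity results, and Section \ref{s:indiscrete} contains the proofs of Theorems \ref{t:fixed} and \ref{t:main}.

\section{Background}\label{s:background}

\subsection{Quaternionic hyperbolic spaces}\label{ss:quaternionic}

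Scalars act on the right. Let $\HH^{m,1}$ be $\HH^{m+1}$ with the Hermitian form
\[
\langle x,y\rangle=\bar x_1y_1+\dots+\bar x_my_m-\bar x_{m+1}y_{m+1},
\]
and let $\Sp(m,1)$ be its unitary group. A non-zero vector $x$, or the line $x\HH$, is \emph{negative} if $\langle x,x\rangle<0$ and \emph{null} if $\langle x,x\rangle=0$. The negative lines form the symmetric space $\Hyp^m$, whose sectional curvatures we normalize to fill $[-4,-1]$. For $m\geq2$, its full isometry group is $\Sp(m,1)/\{\pm \mathrm I\}$. See \cite{CG} or \cite[Ch.~II.10]{BH}.

Theorems \ref{t:linear} and \ref{t:fixed} both rest on the following observation.

\begin{fact}\label{f:orth}
In $\HH^{m,1}$, two negative vectors are never orthogonal. Neither are two null vectors spanning distinct lines.
\end{fact}

\begin{proof}
Suppose that such vectors $x,y$ are orthogonal. The form is then non-positive on their span, which must meet the positive definite hyperplane $\HH^m\times\{0\}$ trivially. Hence $x\HH=y\HH$, and this line is null because it is orthogonal to itself. This contradicts either hypothesis.
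\end{proof}

\subsection{The two lattices}\label{ss:lattices}

Let $\sigma$ be the automorphism of $\mathcal O$ which sends $\sqrt2$ to $-\sqrt2$ and fixes $\qi,\qj,\qk$. We apply it to matrices entrywise. The form $J_r$ has signature $(3,1)$ and $\sigma(J_r)$ is positive definite. By the compactness criterion of Borel--Harish-Chandra and Mostow--Tamagawa (see \cite[\S5.3, \S5.5]{Morris}), $\Gamma_r$ is therefore a uniform lattice in the unitary group of $(\HH^4,J_r)\cong\HH^{3,1}$.

We also note that if $q\in\mathcal O$ has coordinates $m_l+n_l\sqrt2$ and $|q|=1$, then $\sum_l (m_l^2+2n_l^2)=1$. Thus the only elements of norm $1$ in $\mathcal O$ are $\pm1,\pm\qi,\pm\qj,\pm\qk$.

\subsection{Amalgamated products}\label{ss:amalgams}

In an amalgam $\Delta_+\ast_C\Delta_-$, every element is conjugate either into a factor or to a product
\begin{equation}\label{e:word}
g_1h_1\cdots g_nh_n,\qquad n\geq1,\quad g_j\in\Delta_+\smallsetminus C,\quad h_j\in\Delta_-\smallsetminus C
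\end{equation}
(see \cite[Ch.~I, \S1]{Serre}).

It is classical that amalgamation over a finite group preserves hyperbolicity. For $\Lambda$ this can be seen directly. Replace each vertex of the Bass--Serre tree by a copy of $\Hyp^3$, and attach the edges equivariantly at the translates of the points $e_1\HH$ and $e_2\HH$, which $A$ fixes. The result is a proper $\mathrm{CAT}(-1)$ space on which $\Lambda$ acts properly and cocompactly (compare \cite[Ch.~II.11]{BH}).

\section{Linear groups from Galois conjugation}\label{s:linear}

\begin{lemma}\label{l:amalgam}
Let $\Delta_+,\Delta_-$ be countable subgroups of $\Sp(m,1)$ and let $\ell_+,\ell_-$ be distinct null lines. Suppose that the stabilizer of $\ell_+$ in $\Delta_+$ and the stabilizer of $\ell_-$ in $\Delta_-$ are the same group $C$. Then $\Delta_+\ast_C\Delta_-$ embeds in $\Sp(m,1)$.
\end{lemma}

\begin{proof}
By Fact \ref{f:orth}, we can choose $u_\pm\in\ell_\pm$ with $\langle u_+,u_-\rangle=1$. For real $s>0$, let $\tau_s\in\Sp(m,1)$ act by $s^{\pm1}$ on $\ell_\pm$ and trivially on $(\ell_+\oplus\ell_-)^\perp$. It commutes with $C$, so the formulas
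\[
\rho_s(g)=g\quad(g\in\Delta_+),\qquad \rho_s(h)=\tau_sh\tau_s^{-1}\quad(h\in\Delta_-)
\]
define a representation of the amalgam which is injective on each factor. As $s\to\infty$, we have $s^{-1}\tau_s^{\pm1}x\to u_\pm\langle u_\mp,x\rangle$ for every vector $x$, and hence
\[
s^{-2}\rho_s(h)x\longrightarrow u_+\langle u_-,hu_-\rangle\langle u_+,x\rangle\qquad(h\in\Delta_-).
\]
For an element $\gamma$ of the form \eqref{e:word}, the Laurent polynomial $p_\gamma(s)=\langle u_+,\rho_s(\gamma)u_-\rangle$ therefore satisfies
\[
s^{-2n}p_\gamma(s)\longrightarrow
\langle u_+,g_1u_+\rangle\langle u_-,h_1u_-\rangle\cdots\langle u_+,g_nu_+\rangle\langle u_-,h_nu_-\rangle .
\]
Since $g_j\ell_+\neq\ell_+$ and $h_j\ell_-\neq\ell_-$, the limit is non-zero by Fact \ref{f:orth}. So $p_\gamma$ is not constant, and $\rho_s(\gamma)=\mathrm I$ for at most finitely many $s>0$. There are countably many $\gamma$, so $\rho_s$ is faithful for all $s$ outside a countable set.
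\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
Let $D_r$ be the positive diagonal matrix with $D_r^2=\sigma(J_r)$. Then $\varphi_r(g)=D_r\sigma(g)D_r^{-1}$ defines an embedding $\varphi_r:\Gamma_r\to\Sp(4)$ which is the identity on $A$.

Let $E=\{0\}\times\HH^3$. If $\varphi_r(g)$ fixes $E$ pointwise, then $g=\diag(q,1,1,1)$ with $q\in\mathcal O$ and $|q|=1$, so $g\in A$. Thus the subspaces $E\cap\ker(\varphi_r(g)-\mathrm I)$, for $r=1,2$ and $g\in\Gamma_r\smallsetminus A$, form a countable family of proper subspaces of $E$. Choose a unit vector $v\in E$ outside all of them. Its stabilizer in each $\varphi_r(\Gamma_r)$ is exactly $A$.

Now regard $\Sp(4)$ as the subgroup of $\Sp(4,1)$ fixing the last basis vector. The vectors $(v,\pm1)$ span distinct null lines $\ell_\pm$, and an element of $\Sp(4)$ preserves either line if and only if it fixes $v$. Lemma \ref{l:amalgam} applies with $\Delta_+=\varphi_1(\Gamma_1)$, $\Delta_-=\varphi_2(\Gamma_2)$ and $C=A$.
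\end{proof}

\section{Superrigidity}\label{s:superrigidity}

We use Corlette's theorem in its geometric form, and only for targets of rank $1$.

\begin{theorem}[Corlette \cite{Corlette}; see also {\cite[Thm.~3.7]{FH}}]\label{t:Corlette}
Let $\Gamma$ be a uniform lattice in $\Sp(n,1)$, $n\geq2$, acting by isometries on a rank $1$ symmetric space $Y$ without fixing a point of $Y$. Then there is a $\Gamma$-equivariant totally geodesic embedding $f:\Hyp^n\to Y$, isometric up to scale.\footnote{Torsion in $\Gamma$ causes no difficulty. A torsion-free normal subgroup $\Gamma'$ of finite index fixes no point either, since otherwise $\Gamma$ would have a finite orbit. Two $\Gamma'$-equivariant embeddings as in the statement are at bounded distance, so they give the same image to every geodesic, and hence to every point. By this uniqueness, the embedding for $\Gamma'$ is $\Gamma$-equivariant.}
\end{theorem}

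We also need one case of the classification of totally geodesic subspaces.

\begin{theorem}[Wolf \cite{Wolf}; see also \cite{CG}]\label{t:Wolf}
Suppose that a rank $1$ symmetric space $Y$ contains a totally geodesic subspace $X$ isometric up to scale to $\Hyp^n$, with $n\geq3$. Then, up to scale, $Y=\Hyp^m$ for some $m\geq n$, and $X$ is the set of negative lines in an $\HH$-linear subspace of $\HH^{m,1}$ of signature $(n,1)$.
\end{theorem}

In terms of matrices, the two theorems read as follows.

\begin{corollary}\label{c:linearize}
In the setting of Theorem \ref{t:Corlette}, assume that $n\geq3$. Then $Y=\Hyp^m$ up to scale, and $f$ is induced by an $\HH$-linear map $F:\HH^{n,1}\to\HH^{m,1}$ preserving the forms. If $g\in\Sp(m,1)$ represents the action of $\gamma\in\Gamma$ on $Y$, then $gF=\pm F\gamma$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:Wolf}, $f$ maps onto the hyperbolic space of a subspace $V\subset\HH^{m,1}$ of signature $(n,1)$. Source and image have the same curvature range, so $f$ is an isometry between them. It is therefore induced by a form-preserving isomorphism $F:\HH^{n,1}\to V$. By equivariance, $g$ preserves $V$, and $F^{-1}gF$ induces the same isometry of $\Hyp^n$ as $\gamma$. Hence $F^{-1}gF=\pm\gamma$.
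\end{proof}

\section{Indiscrete groups}\label{s:indiscrete}

\subsection{The eigenvalue obstruction}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
Suppose that neither factor fixes a point. By Corollary \ref{c:linearize}, the symmetric space is $\Hyp^m$, and we obtain form-preserving maps $F_r:(\HH^4,J_r)\to\HH^{m,1}$ for $r=1,2$. The vectors $x=F_1e_1$ and $y=F_2e_2$ are both negative.

Let $g\in\Sp(m,1)$ represent the action of $a=\diag(\qi,1,1,1)\in A$, so that $gF_r=\pm F_ra$ for each $r$. From $ae_1=e_1\qi$ and $ae_2=e_2$ we get $gx=\pm x\qi$ and $gy=\pm y$. Thus
\[
\langle y,x\rangle=\langle gy,gx\rangle=\pm\langle y,x\rangle\,\qi .
\]
This forces $\langle y,x\rangle=0$, contradicting Fact \ref{f:orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The group $\Lambda$ is word hyperbolic (\S\ref{ss:amalgams}), and it embeds in $\Sp(4,1)\subset\Sp(k,1)$ by Theorem \ref{t:linear}. Let $\rho$ be a representation of $\Lambda$ into a semisimple Lie group $G$ of real rank $1$. The group $G$ acts on its symmetric space with compact stabilizers. By Theorem \ref{t:fixed}, $\rho$ therefore maps one of the infinite groups $\Gamma_1,\Gamma_2$ into a compact subgroup, and so it cannot be both discrete and faithful.
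\end{proof}

\begin{remark}\label{r:virtual}
By Selberg's lemma, $\Lambda$ has a torsion-free normal subgroup $\Lambda'$ of finite index. It acts on the Bass--Serre tree with trivial edge stabilizers, so it is a free product of finitely many uniform lattices of $\Sp(3,1)$ and a free group of finite rank. Such a free product is convex cocompact in $\Sp(4,1)$ by classical ping-pong (see the last remark of \cite[\S3]{DT1}). Thus $\Lambda'$ acts properly on $\Hyp^4$, while $\Lambda$ acts properly on no symmetric space of rank $1$.
\end{remark}

\subsection{Torsion-free examples}\label{ss:doubles}

We close by noting that Lemma \ref{l:amalgam} and Corollary \ref{c:linearize} also handle the original examples \cite[Thm.~1.7]{TT}, which are hyperbolic by \cite{BF}. The second half of the proof below is the argument of Tholozan and Tsouvalas.

\begin{proposition}
Let $\Gamma$ be a torsion-free uniform lattice in $\Sp(n,1)$, $n\geq3$, and let $W$ be a maximal cyclic subgroup. Then $\Gamma\ast_W\Gamma$ embeds in $\Sp(n,1)$, and none of its finite index subgroups acts properly by isometries on a symmetric space of rank $1$.
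\end{proposition}

\begin{proof}
The stabilizer in $\Gamma$ of either endpoint of the axis of $W$ is $W$, so Lemma \ref{l:amalgam} gives the embedding.

Suppose that a finite index subgroup acts properly on a rank $1$ symmetric space $Y$, and let $\Delta_1,\Delta_2$ be its intersections with the two factors. By Corollary \ref{c:linearize}, $Y=\Hyp^m$ and each $\Delta_r$ acts cocompactly on a quaternionic subspace $X_r$. Both subspaces contain the axis $L$ of the infinite cyclic group $\Delta_1\cap\Delta_2$, hence the copy of $\Hyp^1$ spanned by its endpoints. So there are points $y_j\in X_1\cap X_2$ with $d(y_j,L)\to\infty$. Choose $g_j\in\Delta_1$ and $h_j\in\Delta_2$ such that the sequences $(g_jy_j)$ and $(h_jy_j)$ are bounded. By properness, we may pass to a subsequence along which $h_jg_j^{-1}$ is constant. Then $g_1^{-1}g_j=h_1^{-1}h_j$ lies in $\Delta_1\cap\Delta_2$ and preserves $L$. It follows that $d(y_j,L)=d(g_1^{-1}g_jy_j,L)$ is bounded, a contradiction.
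\end{proof}

\end{document}
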